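\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\pf}{\noindent{\it Proof}.\quad}
\newcommand{\qed}{\hfill$\square$\medskip}
\title{Sharpness and continuity of the Ising phase transition
in the two dimensional Sierpi\'nski carpet lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract}\quad We show that the Ising model on the
Sierpi\'nski carpet lattice has a single critical temperature, with
exponential decay above it and uniform long range order below it. The
spontaneous magnetization is continuous, and there is no latent heat.
The proof joins the branching argument of Higuchi and Wu \cite{HW} to
correlation inequalities for the dual model.

\section{Introduction}
We study the ferromagnetic Ising model on Sierpi\'nski carpet lattices
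in the plane. Let $L\geq 3$, and let $T$ be a proper subset of
$\{0,\ldots,L-1\}^2$ such that
\begin{description}
\item{}{\rm (T1)}\quad $T$ is invariant under the symmetries of the square,
\item{}{\rm (T2)}\quad $T$ is connected as a subgraph of $\mathbb Z^2$,
\item{}{\rm (T3)}\quad $T$ contains all the points $(i,0)$ and all but at
most one of the points $(i,1)$, $0\leq i<L$.
\end{description}
The main example is the standard carpet, $T=\{0,1,2\}^2\setminus\{(1,1)\}$.
Others are obtained by removing a central $b\times b$ block with $b\leq L-4$.
Put
\begin{equation}
F_0=[0,1]^2,\qquad F_{n+1}=\bigcup_{t\in T}(F_n+L^nt),\qquad
G=\bigcup_{n\geq0}F_n .
\end{equation}
Let $S$ be the union of the four images of $G$ under
$(x_1,x_2)\mapsto(\pm x_1,\pm x_2)$. We also need the periodic sets
\begin{equation}
Z_n=F_n+L^n\mathbb Z^2,\qquad \hbox{for which }\ G\subset S\subset Z_{n+1}\subset Z_n .
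\end{equation}
Fix $\mathbb L=\mathbb Z^2$ or $\mathbb L=(\mathbb Z+\frac12)^2$. A closed
subset of the plane will also stand for the graph formed by the vertices and
edges of $\mathbb L$ that it contains. The two choices of $\mathbb L$ put the
spins at the corners and at the centres of the unit squares, respectively.
Distances are taken in the supremum norm, $B(x,r)$ is the closed ball, and
$B(r)=B(0,r)$.

On a finite graph $U$, the Ising model gives $\sigma\in\{\pm1\}^U$ the weight
$\exp(\beta\sum_{xy}\sigma_x\sigma_y)$, where the sum is over edges. We write
$\langle\cdot\rangle_{U,\beta}$ for the expectation and $\mathcal Z(U,\beta)$
for the partition function. For $\mathcal G=G,S$ or $Z_n$, let
$m_{\mathcal G}(x,\beta)$ be the mean of $\sigma_x$ in the plus state, and put
$$
\beta_c(\mathcal G)=\inf\{\beta\ ;\ m_{\mathcal G}(x,\beta)>0\hbox{ for some }x\}.
$$
For integers $r\geq0$ let
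$$
M_r(\beta)=\max_{x\in S}\ \langle\sigma_x\rangle^+_{S\cap B(x,r),\beta},
$$
where $+$ means that the spins of $S$ outside $B(x,r)$ are fixed to $+1$.
Only finitely many shapes occur in this maximum, so $M_r$ is continuous.
Our first theorem describes the three regimes.

\begin{theorem}\label{thm1}
There is $\beta_c\in(0,\infty)$ with the following properties.
\begin{description}
\item{}{\rm (1)}\quad If $\beta<\beta_c$, then $M_r(\beta)$ decays
exponentially in $r$.
\item{}{\rm (2)}\quad $\lim_{r\to\infty}M_r(\beta_c)=0$, while
$M_r(\beta_c)\geq 1/(8r+8)$ for all $r$.
\item{}{\rm (3)}\quad If $\beta>\beta_c$, then
\begin{equation}\label{lro}
\inf_{n\geq1}\ \min_{x,y\in F_n}\langle\sigma_x\sigma_y\rangle_{F_n,\beta}>0 .
\end{equation}
\end{description}
\end{theorem}

\begin{remark}{\rm
The model goes back to Gefen, Mandelbrot and Aharony \cite{GMA,GAM}. It has
since been studied numerically as an example of a second order transition in
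non-integer dimension; see \cite{Carmona,GGN,BGC} and their references.
Shinoda \cite{Shinoda} and Vezzani \cite{Vezzani} proved that an ordered phase
exists. As far as we know, neither sharpness nor continuity had been proved for
any carpet. The theorems of \cite{ABF,DRT} on sharpness and of
\cite{ADS,DL,Hutchcroft} on continuity assume a transitive or quasi-transitive
group of symmetries. The crossing estimates of \cite{Mahfouf} need no symmetry,
but they assume a non-degenerate s-embedding, and none is known to us for a
carpet.

The closest earlier work concerns independent percolation. Higuchi and Wu
\cite{HW}, extending Kumagai \cite{Kumagai}, proved sharpness and continuity
for it on the standard carpet. Their key idea is that two open paths which
approach the corner of a hole branch out until they almost meet at many places.
We use this idea in section 3, and a second recursion of theirs in Lemma
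\ref{neck}. For the Ising model every branch has to be built under free
boundary conditions, whereas magnetization only gives information under plus
boundary conditions. Lemmas \ref{holes}--\ref{strip} close this gap, and they
are the main new step.}
\end{remark}

From Theorem \ref{thm1} we obtain the order of the transition.

\begin{theorem}\label{thm2}
\begin{description}
\item{}{\rm (1)}\quad $\beta_c(G)=\beta_c(S)=\lim_{n\to\infty}\beta_c(Z_n)=\beta_c$.
\item{}{\rm (2)}\quad For $\mathcal G=G$ or $S$ and every $x\in\mathcal G$, the
function $m_{\mathcal G}(x,\cdot)$ is continuous on $[0,\infty)$. Moreover
$\sup_xm_{\mathcal G}(x,\beta)\to0$ as $\beta\downarrow\beta_c$.
\item{}{\rm (3)}\quad The free energy
$\psi(\beta)=\lim_{n\to\infty}|T|^{-n}\log\mathcal Z(F_n,\beta)$ is
continuously differentiable on $(0,\infty)$.
\end{description}
\end{theorem}

In particular the Gibbs state at $\beta_c$ is unique. Statement (1) justifies
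the method of \cite{CDH,BGC}, where the critical temperature of a carpet is
estimated from those of the graphs $Z_n$. Carpets whose central hole has side
$L-2\geq2$ violate (T3), and we make no claim about them. The condition on the
points $(i,1)$ is used only in Lemma \ref{neck}.

\section{Crossing probabilities and dual correlations}

In this section and the next, $\beta>0$ is fixed. Standard facts on the Ising
and random-cluster models can be found in \cite{FV,Grimmett}.

An {\it $m$-square} is a set $L^m([0,1]^2+z)$ with $z\in\mathbb Z^2$. Its
intersection with $Z_m$ is a translate of $F_m$, which we call an
{\it $m$-cell}. Let $m\leq n$. An $m$-square is either {\it retained} in $Z_n$,
meaning that $Z_n$ contains its $m$-cell, or {\it vacant} in $Z_n$, meaning that
$Z_n$ misses its interior. By (T1) and (T3),
\begin{equation}\label{border}
\begin{array}{c}
\hbox{an $m$-square with a side on a line $\{x_i=jL^n\}$, $j\in\mathbb Z$,}\\
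\hbox{is retained in $Z_n$.}
\end{array}
\end{equation}

Let $\phi_U$ be the free random-cluster measure on a finite graph $U$, with
$q=2$ and $p=1-e^{-2\beta}$. Thus
$\langle\sigma_x\sigma_y\rangle_{U,\beta}=\phi_U[x\leftrightarrow y]$.
If $U'\subset U$, then under $\phi_U$ the conditional law of the edges of $U'$,
given the other edges, dominates $\phi_{U'}$. Together with the FKG inequality,
this gives, for increasing events $E_i$ on subgraphs $U_i\subset U$,
\begin{equation}\label{and}
\phi_U\Bigl[\bigcap_iE_i\Bigr]\geq\prod_i\phi_{U_i}[E_i],
\end{equation}
and, if $U_1$ and $U_2$ have no common edge,
\begin{equation}\label{or}
\phi_U[E_1\cup E_2]\geq f\bigl(\min\{\phi_{U_1}[E_1],\phi_{U_2}[E_2]\}\bigr),
\qquad f(t)=2t-t^2 .
\end{equation}

Let $\mathbb L^*$ be the dual lattice of $\mathbb L$. A dual edge is
{\it dual-open} if the edge that it crosses is closed or absent from the graph.
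The dual-open edges form the random-cluster representation of an Ising model on
$\mathbb L^*$. For the graph $Z_n$, this {\it dual model} has coupling
$\beta^*$ across the edges of $Z_n$, where $e^{-2\beta^*}=\tanh\beta$, and
coupling $+\infty$ across all other edges. Infinite couplings are understood as
limits of finite ones. All dual vertices in a vacant square carry the same spin.

Let $\Lambda$ be a rectangle, and let $A,B\subset\Lambda$. Consider the dual
model of $Z_n$ on the dual vertices in $\Lambda$, with free boundary condition
and no field. Contract the vertices in $A$ to one spin and those in $B$ to
another, and write
$$K^n_\Lambda(A,B)$$
for the correlation of these two spins. It is $1$ if $A$ and $B$ share a dual
vertex. By the Griffiths inequalities it increases with $A,B,\Lambda$ and $n$,
and for single vertices
\begin{equation}\label{griffiths}
K^n_\Lambda(u,w)\geq K^n_\Lambda(u,v)K^n_\Lambda(v,w).
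\end{equation}
It is also the magnetization of the spin $A$ in an infinite field on $B$. By
the GHS inequality \cite{GHS}, all second derivatives of a magnetization with
respect to non-negative fields are non-positive. The magnetization vanishes in
zero field, so it is subadditive in the field. Hence
\begin{equation}\label{ghs}
K^n_\Lambda(A,B\cup B')\leq K^n_\Lambda(A,B)+K^n_\Lambda(A,B'),
\end{equation}
and by symmetry the same holds in the first argument.

For integers $\ell\geq1$ put
$$
g_n(\ell)=\max\left\{K^n_{B(\ell L^n)}(u,v)\ ;\
u,v\in\mathbb L^*\cap B(\ell L^n),\ \|u-v\|\geq L^n\right\}.
$$
The whole argument turns on the condition
\begin{equation}\label{cond}
\lim_{n\to\infty}g_n(\ell)=0\qquad\hbox{for every }\ell\geq1 .
\end{equation}

\begin{lemma}\label{holes}
If {\rm(\ref{cond})} fails, then $\lim_{r\to\infty}M_r(\beta)=0$.
\end{lemma}

\pf There are $\ell$ and $c>0$ such that $g_n(\ell)\geq c$ for infinitely many
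$n$. Take such an $n$ and a maximizing pair $u,v$. By symmetry we may assume
$v_1-u_1\geq L^n$. The interval $[u_1,v_1]$ then contains two consecutive
multiples $a<a'$ of $L^n/2$. Let $\vartheta,\vartheta'$ be the reflections in
$\{x_1=a\}$ and $\{x_1=a'\}$. Both preserve $\mathbb L^*$ and $Z_n$. In the
rectangle $\Lambda=B(\ell L^n)\cup\vartheta B(\ell L^n)$, reflection positivity
(\cite{FV}, Chapter 10) and the Cauchy--Schwarz inequality give
$$
c^2\leq K^n_\Lambda(u,v)^2\leq
K^n_\Lambda(u,\vartheta u)K^n_\Lambda(\vartheta v,v)\leq K^n_\Lambda(u,\vartheta u).
$$
The same applies to $\vartheta'$. Put $b=3\ell$ and $w=\vartheta u$, so that
$\vartheta'u=w+(L^n,0)$. By (\ref{griffiths}),
$$
K^n_{B(bL^n)}\bigl(w,w+(L^n,0)\bigr)\geq c^4 .
$$
Let $E$ be the event that these two vertices are joined by a dual-open path in
$B(bL^n)$. Since $S\subset Z_n$, the event $E$ has probability at least $c^4$
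for the random-cluster model on any part of $S$ containing a neighbourhood of
this box, whatever the boundary condition. The same is true of the images of
$E$ under rotation by $\pi/2$ and translations by $L^n\mathbb Z^2$.

The translates of $E$ by $L^n(j,2b)$, $|j|\leq4b$, give paths that fit end to
end. Together they cross $L^n([-3b,3b]\times[b,3b])$ from left to right. Do the
same on the other three sides, and centre the construction at a point of
$L^n\mathbb Z^2$ nearest to a given $x\in S$. By the FKG inequality, the annulus
$\{L^n\leq\|y-x\|\leq6bL^n\}$ contains a dual-open circuit around $x$ with
probability at least $c^{144b}$, given any configuration outside it. We can
choose infinitely many of our $n$'s, independently of $x$, for which these
annuli are disjoint. Now $\langle\sigma_x\rangle^+_{S\cap B(x,r),\beta}$ is the
wired probability of an open path from $x$ out of $B(x,r)$. So
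$M_r\leq(1-c^{144b})^k$ as soon as $B(x,r-1)$ contains $k$ of the annuli. \qed

Condition (\ref{cond}) is about single spins. We next extend it to arbitrary
contracted sets. The point is that a hole is already contracted, and that any
two small squares can be translated simultaneously into holes.

\begin{lemma}\label{sets}
Assume {\rm(\ref{cond})}. Then for every $\ell\geq1$,
$$
\lim_{n\to\infty}\ \max\left\{K^n_{B(\ell L^n)}(A,B)\ ;\
A,B\subset B(\ell L^n),\ {\rm dist}(A,B)\geq\tfrac54L^n\right\}=0 .
$$
\end{lemma}

\pf Fix $j$ with $(|T|/L^2)^j<1/2$. Let $Q,Q'\subset B(\ell'L^m)$ be
$m$-squares at distance at least $L^{m+j}$. If $z$ is uniform in
$L^m\{0,\ldots,L^j-1\}^2$, then each of $Q+z$ and $Q'+z$ is retained in
$Z_{m+j}$ with probability $(|T|/L^2)^j$. So for some $z$ both are vacant.
Since $Z_m+z=Z_m$, monotonicity gives
\begin{equation}\label{pair}
K^m_{B(\ell'L^m)}(Q,Q')\leq K^{m+j}_{B(\ell'L^m)+z}(Q+z,Q'+z)\leq g_{m+j}(\ell'+1).
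\end{equation}

Now fix $k$ with $2(L^j+2)\leq L^k/4$, and fix $0<\varepsilon<\tanh\beta^*$. Put
$m=n-k$ and $\Lambda=B(\ell L^n)$. The number $N$ of $m$-squares in $\Lambda$
does not depend on $n$. Let $\mathcal Q$ consist of those which meet $A$, meet
$B$, or are vacant in $Z_n$. Call $Q,Q'\in\mathcal Q$ {\it linked} if
$K^m_\Lambda(Q,Q')>\varepsilon$. Squares with a common side or a common dual
vertex are linked. By (\ref{pair}) with $\ell'=\ell L^k$, linked squares are at
distance less than $L^{m+j}$ once $n$ is large.

Suppose that a chain of links joins a square meeting $A$ to a square meeting
$B$, and let $Q_0,\ldots,Q_r$ be a shortest one. Then $r\geq2$, and
$Q_1,\ldots,Q_{r-1}$ are vacant in $Z_n$. Take dual vertices $u\in Q_1$ and
$v\in Q_{r-1}$. They lie within $(L^j+2)L^m$ of $A$ and of $B$ respectively, so
$\|u-v\|\geq L^n$. In the dual model of $Z_n$ each vacant square is a single
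spin, so (\ref{griffiths}) gives
$$
g_n(\ell)\geq K^n_\Lambda(u,v)\geq\prod_{i=1}^{r-2}K^m_\Lambda(Q_i,Q_{i+1})\geq\varepsilon^N .
$$
This is impossible for large $n$.

For such $n$, let $A'$ be the union of the squares that meet $A$ or are joined
to one of these by links. Let $B'$ be the union of the other squares of
$\mathcal Q$. Then $A\subset A'$ and $B\subset B'$. If a dual edge in $\Lambda$
has different couplings for $Z_m$ and $Z_n$, then its ends lie in one vacant
square of $\mathcal Q$, or in two with a common side. (By (\ref{border}), no
vacant square touches the boundary of $\Lambda$.) Thus both ends lie in $A'$ or
both lie in $B'$, and the edge disappears in the contraction. By (\ref{ghs}),
$$
K^n_\Lambda(A,B)\leq K^n_\Lambda(A',B')=K^m_\Lambda(A',B')\leq N^2\varepsilon .
$$
How large $n$ must be does not depend on $A$ and $B$, and $\varepsilon$ is
arbitrarily small. \qed

For the next step we need an inequality of Ding, Song and Sun (\cite{DSS},
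Corollary 1.3): in a finite ferromagnetic Ising model with an arbitrary external
field $h$,
\begin{equation}\label{dss}
\langle\sigma_u\sigma_v\rangle_h-\langle\sigma_u\rangle_h\langle\sigma_v\rangle_h
\leq\langle\sigma_u\sigma_v\rangle_0 .
\end{equation}
A {\it lengthwise crossing} of $R=[s,t]\times[-\delta,\delta]$ is a curve in $R$,
contained in the union of the open edges, that joins the two vertical sides. A
{\it crosswise crossing} joins the two horizontal sides. We keep these names for
scaled, translated and rotated copies of $R$. Every lengthwise crossing meets
every crosswise crossing.

\begin{lemma}\label{strip}
Assume {\rm(\ref{cond})}. Let $s<t$, $\delta>0$, $R=[s,t]\times[-\delta,\delta]$
and $R^+=[s-\delta,t+\delta]\times[-\delta,\delta]$. Then
$$
\lim_{n\to\infty}\phi_{Z_n\cap L^nR^+}\bigl[L^nR\hbox{ has a lengthwise crossing}\bigr]=1 .
$$
\end{lemma}

\pf Fix $k$ with $4L^{-k}\leq\delta$, and put $m=n-k$. By (\ref{border}), $Z_m$
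and $Z_n$ agree on $\{|x_2|\leq L^m\}$. After a translation, it is therefore
enough to prove the following for each fixed integer $a\geq1$. If
$$
U=L^m\bigl([-3,a+3]\times[-1,1]\bigr),\qquad
R'=L^m\bigl([0,a]\times[-\tfrac34,\tfrac34]\bigr),
$$
then $R'$ has a lengthwise crossing with $\phi_{Z_m\cap U}$-probability tending
to $1$. If there is no such crossing, a dual-open path within distance $1$ of
$R'$ joins $A=\{x_2\geq\frac23L^m\}$ to $B=\{x_2\leq-\frac23L^m\}$. Call this
event $E$. Put $\Lambda=B((a+4)L^m)$, and intersect $A$ and $B$ with $\Lambda$.

The dual of $\phi_{Z_m\cap U}$ represents the dual model on the bounded faces of
$\mathbb L\cap U$, with plus spins in the two rows and two columns of dual
vertices just outside. Let $\mu$ be the joint (Edwards--Sokal) law of its spins
and dual-open edges. Define $\mu'$ in the same way, except that the spins of the
two outer columns are summed over freely. Each of them has only one neighbour,
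so this amounts to deleting them. Under $\mu'$ only the two outer rows are
wired. Wiring all of $A\cup B$ together makes $E$ more likely, and it changes
the weights by at most a factor $2$ compared with wiring $A$ and $B$
separately. So by Lemma \ref{sets},
\begin{equation}\label{muprime}
\mu'[E]\leq2K^m_\Lambda(A,B)\to0 .
\end{equation}

It remains to compare $\mu$ with $\mu'$. We do so with the infinite couplings
replaced by a finite constant, on which the bounds will not depend. Let
$\Gamma_1$ be the left outer column, and $\Gamma_2$ a column of inner dual
vertices nearest to $\{x_1=-L^m\}$. Let $\Xi(\xi,\zeta)$ be the partition
function of the spins strictly between them, given $\xi$ on $\Gamma_1$, $\zeta$
on $\Gamma_2$, and plus spins in the outer rows. Put
$$
X(\xi,\zeta)=\frac{\Xi(\xi,\zeta)\,\Xi(-,-)}{\Xi(\xi,-)\,\Xi(-,\zeta)} .
$$
The FKG lattice condition is preserved when variables are summed out \cite{KR},
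so $\Xi$ satisfies it. Hence $X$ increases in both arguments, and
$1\leq X\leq X(+,+)=:e^{4J}$.

To bound $J$, contract $\Gamma_1$ and $\Gamma_2$ to spins $s_1$ and $s_2$. Then
$\Xi$ has the form $C\exp(Js_1s_2+h_1s_1+h_2s_2)$. After adding the fields $-h_1$
and $-h_2$ at these two spins, their covariance is $\tanh J$. The outer rows act
only as an external field. So (\ref{dss}) and Lemma \ref{sets} give
$$
\tanh J\leq K^m_\Lambda(\Gamma_1,\Gamma_2)\to0 .
$$
Thus, for large $m$, $\Xi(\xi,\zeta)$ is a function of $\xi$ times a function of
$\zeta$ times a factor in $[1,2]$. The same holds at the right end, with a column
$\Gamma_3$ nearest to $\{x_1=(a+1)L^m\}$ in place of $\Gamma_2$.

It follows that the laws under $\mu$ and $\mu'$ of the spins from $\Gamma_2$ to
$\Gamma_3$ are both proportional to one and the same weight, up to factors in
$[1,4]$. Given these spins, $E$ has the same conditional probability under both
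measures. Therefore $\mu[E]\leq16\mu'[E]$, which tends to $0$ by
(\ref{muprime}). \qed

Lemma \ref{strip} gives paths only along lines with carpet on both sides, and
the paths stop short of the holes. We now have to join them. From here on,
$\delta=L^{-4}$. For the side $e=L^n([0,1]\times\{0\})$ of an $n$-square, put
$$
R(e)=L^n\bigl([2\delta,1-2\delta]\times[-\delta,\delta]\bigr),
$$
and define $R(e)$ for all other sides by translation and rotation. If $e$ is a
side of an $n$-square $Q$, let $Q_e$ be the $n$-square on the other side of $e$.
For a set $I$ of sides of $Q$, put
$$
U(Q,I)=Z_n\cap\Bigl(Q\cup\bigcup_{e\in I}Q_e\Bigr)\cap
\{x\ ;\ {\rm dist}(x,Q)\leq L^n/4\}.
$$
The following lemma, which is proved in section 3, joins two paths at a corner.
It makes no use of the fourth square at that corner, which may be part of a hole.

\begin{lemma}\label{corner}
Assume {\rm(\ref{cond})}, and let $e,e'$ be adjacent sides of an $n$-square $Q$.
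With $\phi_{U(Q,\{e,e'\})}$-probability tending to $1$ as $n\to\infty$, one open
cluster contains crosswise crossings of both $R(e)$ and $R(e')$.
\end{lemma}

It allows us to cross a square whose top and bottom may both border on holes.

\begin{lemma}\label{neck}
Assume {\rm(\ref{cond})}, and let $e,e'$ be opposite sides of an $n$-square $Q$.
Let $d_n$ be the $\phi_{U(Q,\{e,e'\})}$-probability that one open cluster
contains lengthwise crossings of both $R(e)$ and $R(e')$. Then $d_n\to1$.
\end{lemma}

Both proofs end with the same elementary fact. Let $a_n\in(0,1]$ for large $n$.
Then
\begin{equation}\label{rec}
a_n\geq\gamma_nf(\min\{a_{n-1},a_{n-2}\})\ \hbox{ with }\ \gamma_n\to1
\quad\Longrightarrow\quad a_n\to1 .
\end{equation}
Indeed, fix $\gamma\in(\frac12,1)$. The increasing map $\gamma f$ fixes
$t_\gamma=2-1/\gamma$ and satisfies $\gamma f(t)>t$ on $(0,t_\gamma)$. Put
$b_n=\min\{a_n,a_{n-1},t_\gamma\}$. For large $n$ we get
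$a_{n+1}\geq\gamma f(b_n)\geq b_n$ and then $a_{n+2}\geq\gamma f(b_n)$. So
$b_{n+2}\geq\gamma f(b_n)$, and $b_n\to t_\gamma$. Now let $\gamma\to1$.

\medskip
\noindent{\it Proof of Lemma \ref{neck}}.\quad We adapt the recursion of
\cite{HW}, Lemma 2.5. Measure lengths in units of $L^{n-1}$. Let $Q=[0,L]^2$,
with left side $e$ and right side $e'$. By (T3), there is $1\leq i\leq L-2$ such
that $(i',1)\in T$ for all $i'\neq i$. Write $P_j=[j,j+1]\times[0,1]$, and
consider the following five events of level $n-1$:
\begin{enumerate}
\item lengthwise crossings of $[-\frac12,i-2\delta]\times[1-\delta,1+\delta]$ and
of $[i+1+2\delta,L+\frac12]\times[1-\delta,1+\delta]$, as in Lemma \ref{strip};
\item the event of Lemma \ref{corner} for the top and right sides of $P_{i-1}$,
and the one for the top and left sides of $P_{i+1}$;
\item the event defining $d_{n-1}$, for the left and right sides of $P_i$.
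\end{enumerate}
By the choice of $i$ and (\ref{border}), the graphs on which these events are
defined lie in squares retained in $Z_n$. They are subgraphs of
$U(Q,\{e,e'\})\cap\{x_2\leq\frac54\}$.

The first crossing in item 1 contains a crosswise crossing of $R(e)$, and a
lengthwise crossing of the rectangle belonging to the top side of $P_{i-1}$. So
it meets the first cluster of item 2, which in turn meets the cluster of item 3.
The same happens on the right. The five events together thus give one cluster
that crosses both $R(e)$ and $R(e')$ crosswise.

Their mirror images in $\{x_2=L/2\}$ do the same, and use different edges since
$\frac54<L/2$. In either case the cluster meets all lengthwise crossings of
$R(e)$ and $R(e')$. By Lemmas \ref{strip} and \ref{corner}, (\ref{and}) and
(\ref{or}), there are $\gamma_n\to1$ such that
$$
d_n\geq\gamma_n^2f(\gamma_n^4d_{n-1})\geq\gamma_n^6f(d_{n-1}).
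$$
For large $n$ the event holds when all edges are open, so $d_n>0$. Now apply
(\ref{rec}). \qed

\section{Branching argument}

This section is devoted to Lemma \ref{corner}. The picture, which is due to
Higuchi and Wu (\cite{HW}, section 3), is as follows. Take open paths along the
bottom and the left side of a square. For a smaller square in the lower left
corner, its right side carries a branch of the first path, and its top side
carries a branch of the second. These branches approach each other at the upper
right corner of the small square. There we meet the original problem again, on a
smaller scale. Two small squares of different sizes give two attempts in disjoint
regions, and repeating this gives a binary tree of attempts. We treat the tree
through (\ref{rec}), which needs no independence.

In units of $L^n$, let $Q=[0,1]^2$, with bottom side $e$ and left side $e'$. Put
\begin{eqnarray*}
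H&=&[2\delta,\tfrac98]\times[-\delta,\delta],\qquad
V\ =\ [-\delta,\delta]\times[2\delta,\tfrac98],\\
W&=&\left\{z\in[-\tfrac14,\tfrac54]^2\ ;\ \min\{z_1,z_2\}\leq\tfrac12,\
\max\{z_1,z_2\}\geq0\right\}.
\end{eqnarray*}
The set $W$ contains the enlarged rectangles $H^+$ and $V^+$ of Lemma
\ref{strip}. Let $C_n$ be the event that one open cluster of $Z_n\cap L^nW$
contains lengthwise crossings of both $L^nH$ and $L^nV$. Put
$$
c_n=\phi_{Z_n\cap L^nW}[C_n].
$$
For large $n$ the event holds when all edges are open, so $c_n>0$.

The two children are given by the maps $\Phi_i(z)=L^{-i}((1,1)-z)$, $i=1,2$.
We have
$$
\Phi_i(W)=L^{-i}\left\{z\in[-\tfrac14,\tfrac54]^2\ ;\
\max\{z_1,z_2\}\geq\tfrac12,\ \min\{z_1,z_2\}\leq1\right\},
$$
and we check three properties.

\begin{enumerate}
\item The sets $\Phi_1(W)$ and $\Phi_2(W)$ lie in $W$, since
$\frac5{4L}\leq\frac12$. They are disjoint, since $\frac5{4L^2}<\frac1{2L}$.

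\item The set $L^n\Phi_i(W)$ is covered by $(n-i)$-squares with a side on a
coordinate axis. By (\ref{border}), $Z_n$ and $Z_{n-i}$ agree on it. The half
turn $x\mapsto L^{n-i}(1,1)-x$ preserves $\mathbb L$ and $Z_{n-i}$, so it maps
the graph $Z_{n-i}\cap L^{n-i}W$ onto $Z_n\cap L^n\Phi_i(W)$. Let $C_{n,i}$ be
the image of $C_{n-i}$ under this map. Its probability under the free measure on
the latter graph is $c_{n-i}$.

\item We have $\Phi_i(V)=L^{-i}([1-\delta,1+\delta]\times[-\frac18,1-2\delta])$.
Since $\delta\leq L^{-2}/9$, a lengthwise crossing of $L^n\Phi_i(V)$ contains a
crosswise crossing of $R(e)$, which is also one of $L^nH$. Likewise a lengthwise
crossing of $L^n\Phi_i(H)$ contains a crosswise crossing of $R(e')$ and of $L^nV$.
\end{enumerate}

\noindent{\it Proof of Lemma \ref{corner}}.\quad By property 3, $C_n$ occurs if
$L^nH$ and $L^nV$ have lengthwise crossings and $C_{n,1}\cup C_{n,2}$ occurs.
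Lemma \ref{strip}, properties 1 and 2, (\ref{and}) and (\ref{or}) give
$$
c_n\geq\gamma_nf(\min\{c_{n-1},c_{n-2}\})\qquad\hbox{with }\gamma_n\to1 .
$$
So $c_n\to1$ by (\ref{rec}). Finally, $Z_n\cap L^n\Phi_1(W)$ is a subgraph of
$U(Q,\{e,e'\})$, and by property 3 the event $C_{n,1}$ implies the event in the
lemma. The probability in question is therefore at least $c_{n-1}$. \qed

\section{Sharpness and continuity of the transition}

We first show that (\ref{cond}) forces order at a strictly higher temperature.

\begin{lemma}\label{open}
If {\rm(\ref{cond})} holds at $\beta$, then {\rm(\ref{lro})} holds at some
$\beta'<\beta$. Also, {\rm(\ref{lro})} holds for all large $\beta$.
\end{lemma}

\pf Let $Q$ be an $m$-square and $I$ a non-empty set of its sides. Say that $Q$
is {\it good} for $I$ if one open cluster of $U(Q,I)$ contains both a lengthwise
and a crosswise crossing of $R(e)$ for every $e\in I$. We claim that
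\begin{equation}\label{good}
\lim_{m\to\infty}\phi_{U(Q,I)}[Q\hbox{ is good for }I]=1 .
\end{equation}
Lemma \ref{strip} gives the lengthwise crossings. It also gives the crosswise
ones: for $e=L^m([0,1]\times\{0\})$, apply it at level $m-1$ to
$L^{m-1}([1-\delta,1+\delta]\times[-\frac12,\frac12])$ and use (\ref{border}).
When $R(e)$ has crossings of both kinds, all its crossings lie in one cluster.
Lemmas \ref{corner} and \ref{neck} join the clusters of different sides. This
proves (\ref{good}).

Let $\varepsilon>0$, to be chosen below in terms of $L$ only. Fix $m$ so that the
probability in (\ref{good}) exceeds $1-\varepsilon$ for every $I$. By continuity
this remains true at some $\beta'<\beta$. For a fixed large $m$, it is also true
at all large $\beta'$, without assuming (\ref{cond}). We deduce (\ref{lro}) at
any such $\beta'$.

Let $n>m$. For each $m$-square $Q$ whose cell lies in $F_n$, take for $I$ the
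sides shared with other such squares. Then $U(Q,I)\subset F_n$, and the clusters
of two good squares with a common side meet. Disjoint squares have disjoint
graphs $U(Q,I)$. So under $\phi_{F_n}$ a square is good with probability at least
$1-\varepsilon$, given the states of all squares disjoint from it. By the theorem
of Liggett, Schonmann and Stacey \cite{LSS}, the good squares dominate
independent site percolation with a density $\rho(\varepsilon)$ that does not
depend on $n$ and tends to $1$ as $\varepsilon\to0$.

To this site percolation we apply the scaling argument of \cite{ACCFR}, as is
done in \cite{HW}. A {\it $k$-block} is the set of $m$-squares making up an
$(m+k)$-cell. Let $\pi_k$ be the probability that a pair of $k$-blocks with a
common side is not crossed in the long direction. Then $\pi_0\leq2(1-\rho)$. A
pair of $(k+1)$-blocks contains two disjoint rows of $2L$ $k$-blocks. Such a row
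is crossed if its $2L-1$ consecutive pairs are crossed in the long direction and
its $2L-2$ inner blocks are crossed in the other direction. Hence
$$
\pi_{k+1}\leq(4L\pi_k)^2,\qquad\hbox{so that}\qquad
16L^2\pi_k\leq(16L^2\pi_0)^{2^k}.
$$
Choose $\varepsilon$ so that $8L^2\sum_k\pi_k\leq\frac12$.

Call a $(k+1)$-block {\it sound} if each of its $k$-blocks is crossed in both
directions, and each pair of them with a common side is crossed in the long
direction. This fails with probability at most $4L^2\pi_k$. In a sound block, all
crossings of its $k$-blocks lie in one cluster by (T2), and this cluster crosses
the whole block by (T3). So two squares are connected whenever all blocks of
levels $1,\ldots,n-m$ containing either of them are sound. This has probability
at least $\frac12$.

Given $x,y\in F_n$, apply this to squares containing $x$ and $y$. Ask in addition
that all edges of $F_n$ in these two squares and in their neighbours be open.
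Cells are connected graphs, so $x\leftrightarrow y$ on the resulting event. By
the FKG inequality its probability is at least a positive constant depending only
on $L$, $m$ and $\beta'$. The finitely many $n\leq m$ cause no difficulty. \qed

We also use the Simon--Lieb inequality \cite{Simon,Lieb}. In our setting it reads
$$
\langle\sigma_x\rangle^+_{S\cap B(x,r+s),\beta}\leq\sum_{y\in S,\ \|y-x\|=r}
\langle\sigma_x\sigma_y\rangle_{S\cap B(x,r),\beta}\,
\langle\sigma_y\rangle^+_{S\cap B(x,r+s),\beta},
$$
and it gives
\begin{equation}\label{simon}
M_{r+s}\leq8rM_{r-1}M_s\qquad(r\geq1,\ s\geq0).
\end{equation}

\medskip
\noindent{\it Proof of Theorem \ref{thm1}}.\quad Let $\mathcal O$ be the set of
$\beta$ for which $M_r(\beta)$ does not tend to $0$. If (\ref{lro}) holds at
$\beta$, then letting $y\to\infty$ in the random-cluster representation gives
$\inf_xm_G(x,\beta)>0$. Since $m_G\leq m_S\leq M_r$, we get $\beta\in\mathcal O$.
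So $\mathcal O$ is a non-empty half line, by Lemma \ref{open} and monotonicity.

Let $\beta\in\mathcal O$. By Lemma \ref{holes}, (\ref{cond}) holds at $\beta$. By
Lemma \ref{open}, (\ref{lro}) holds at some $\beta'<\beta$, and hence at $\beta$.
In particular $\beta'\in\mathcal O$. Therefore $\mathcal O$ is an {\it open} half
line $(\beta_c,\infty)$. This proves (3) and the first assertion of (2).

By (\ref{simon}), $\beta\notin\mathcal O$ as soon as $8rM_{r-1}(\beta)<1$ for some
$r$. This condition holds for small $\beta$, so $\beta_c>0$. It is an open
condition, so it fails at $\beta_c$. This completes (2).

For (1) we follow Duminil-Copin, Raoufi and Tassion \cite{DRT}, taking a maximum
over base points. Let $D_k(x)$ be the ball of radius $k$ for the graph distance of
$S$, and $A_k(x)$ the event that $x$ is connected to a vertex at graph distance
$k$. Lemma 3.2 of \cite{DRT} states that for every monotonic measure $\nu$ on the
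edges of a finite graph,
$$
\sum_e{\rm Cov}_\nu(1_{A_n(x)},\omega_e)\geq
\frac{n\,\nu[A_n(x)]\,(1-\nu[A_n(x)])}{4\max_{y\in D_n(x)}\sum_{k<n}\nu[A_k(y)]} .
$$
Let $\nu_{x,k}$ be the wired random-cluster measure on $D_{2k}(x)$, which is
monotonic. Put
$$
\theta_k(\beta)=\max_x\nu_{x,k}[A_k(x)],\qquad\theta_0=1,\qquad
\Sigma_n=\sum_{k<n}\theta_k .
$$
Comparison of boundary conditions gives $M_{2k}\leq\theta_k$. It also gives
$\theta_k\leq M_r$ for $k>(2r+1)^2$, because the component of $x$ in
$S\cap B(x,r)$ then lies in $D_{k-1}(x)$. Hence $\theta_k(\beta_c)\to0$.

If $y\in D_n(x)$ and $k\leq n/2$, then $\nu_{x,n}[A_k(y)]\leq\theta_k$. So for
$\nu=\nu_{x,n}$ the denominator above is at most $8\Sigma_n$. Fix
$0<\beta_1<\beta_2<\beta_3<\beta_c$. Each $\theta_n$ is a maximum of finitely many
increasing analytic functions. On $[\beta_1,\beta_c]$, outside a finite set, we
obtain
\begin{equation}\label{diff}
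\theta_n'\geq c\,n\,\theta_n/\Sigma_n\qquad(n\geq1),
\end{equation}
with $c>0$ independent of $n$. Consequently
$\sum_{k=1}^n\theta_k'/k\geq c\sum_{k=1}^n\theta_k/\Sigma_k\geq c\log\Sigma_{n+1}$.
Integrating over $[\beta_3,\beta_c]$, we find
$$
c(\beta_c-\beta_3)\log\Sigma_{n+1}(\beta_3)\leq\sum_{k=1}^n\theta_k(\beta_c)/k=o(\log n).
$$
So $\Sigma_n(\beta_3)\leq\sqrt n$ for large $n$. Then (\ref{diff}) gives
$\theta_n(\beta_2)\leq e^{-c(\beta_3-\beta_2)\sqrt n}$, and $\Sigma_n(\beta_2)$ is
bounded. Using (\ref{diff}) once more, we see that $\theta_n(\beta_1)$ decays
exponentially, and so does $M_r(\beta_1)$. \qed

\noindent{\it Proof of Theorem \ref{thm2}}.\quad (1) \, Theorem \ref{thm1} gives
$\beta_c(G)=\beta_c(S)=\beta_c$, and $S\subset Z_n$ gives
$\beta_c(Z_n)\leq\beta_c$. Let $\beta<\beta_c$, and choose $r$ with
$8rM_{r-1}(\beta)<1$. The sets $S$ and $Z_n$ agree on $B(L^n)$. So when
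$L^n\geq2r$, every graph $Z_n\cap B(x,r)$ is a translate of some $S\cap B(x',r)$.
The Simon--Lieb inequality on $Z_n$ now gives
$$
\sup_xm_{Z_n}(x,\beta)\leq8rM_{r-1}(\beta)\sup_xm_{Z_n}(x,\beta).
$$
Hence $m_{Z_n}(\cdot,\beta)=0$ and $\beta_c(Z_n)\geq\beta$.

\medskip
\noindent(2) \, We have $\sup_xm_{\mathcal G}(x,\beta)\leq M_r(\beta)$. The right
side is continuous in $\beta$, and $M_r(\beta_c)\to0$. This proves the second
assertion, and shows that $m_{\mathcal G}=0$ on $[0,\beta_c]$.

Let $\beta>\beta_c$. Consider $j$ cells of the same level, each sharing a side
with the next. By (\ref{lro}) and (\ref{and}), there is $c>0$, independent of the
level, with the following property. Given any configuration outside their union,
with probability at least $c^j$ an open walk runs through these cells in order,
between prescribed vertices of the first and the last.

For $S$, apply this to the ring of $k$-cells along the inside of the boundary of
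$B(L^{k+1})$. We get an open circuit around the origin. For $G$, use the quarter
of the ring that lies in $G$. We get an open path from the bottom row of $G$ to
its leftmost column. Call such circuits and paths {\it barriers}. The rings are
disjoint, and their number of cells does not depend on $k$. So under the free
measure on $\mathcal G$, almost surely infinitely many rings contain a barrier.

Given the outermost barrier in a large box, the configuration inside it has the
wired law. Therefore the free measure on $\mathcal G$ dominates the wired one,
and the two coincide. Call this measure $\phi_\beta$. For increasing local
events, free probabilities are left continuous in $\beta$ and wired probabilities
are right continuous. So $\phi_\beta[x\leftrightarrow B(r)^c]$ is continuous on
$(\beta_c,\infty)$.

Fix $\beta_0>\beta_c$. Let $E_r$ be the increasing event that some barrier in
$B(r)$ encloses $x$ and belongs to an infinite cluster. By tail triviality an
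infinite cluster exists $\phi_{\beta_0}$-a.s., and it meets all distant barriers.
So $\phi_{\beta_0}[E_r]\to1$. For $\beta\geq\beta_0$,
$$
0\leq\phi_\beta[x\leftrightarrow B(r)^c]-m_{\mathcal G}(x,\beta)\leq1-\phi_{\beta_0}[E_r].
$$
Thus $m_{\mathcal G}(x,\cdot)$ is a uniform limit of continuous functions on
$[\beta_0,\infty)$.

\medskip
\noindent(3) \, We have $\log\mathcal Z(F_{n+1},\beta)=|T|\log\mathcal Z(F_n,\beta)+O(L^n)$
and $|T|>L$. So $\psi$ exists, and it is convex. It is enough to show that it is
differentiable.

Let $\langle\cdot\rangle^+_{F_n,\beta}$ denote the model on $F_n$ with plus spins
at distance less than $1$ from the boundary of $[0,L^n]^2$. Divide $F_N$, $N>n$,
into $n$-cells. Apart from $O(L^n)$ edges per cell, the correlation across an edge
of $F_N$ lies between its free and its plus value in the cell. Both bounds are
continuous in $\beta$. Letting $N\to\infty$, we obtain
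\begin{equation}\label{jump}
\psi'(\beta+)-\psi'(\beta-)\leq|T|^{-n}\Bigl(O(L^n)+\sum_{xy\subset F_n}\Delta_n(xy)\Bigr),
\end{equation}
where $\Delta_n(xy)=\langle\sigma_x\sigma_y\rangle^+_{F_n,\beta}
-\langle\sigma_x\sigma_y\rangle_{F_n,\beta}\in[0,1]$.

Let $\beta\leq\beta_c$. Conditioning on the cluster of the plus spins shows that
$\Delta_n(xy)\leq\langle\sigma_x\rangle^+_{F_n,\beta}$. This is at most
$M_r(\beta)$, except for $O(rL^n)$ edges. Letting $n\to\infty$ and then
$r\to\infty$, we see that the left side of (\ref{jump}) vanishes.

Let $\beta>\beta_c$. By the {\it rim} of a $k$-cell we mean the ring of
$(k-3)$-cells along its outer boundary. As in (2), given any configuration
elsewhere, a rim contains an open circuit going around it with probability at
least $c'>0$, uniformly in $k$. If $j$ disjoint rims in $F_n$ surround the edge
$xy$, then conditioning on the outermost open circuit around it gives
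$\Delta_n(xy)\leq(1-c')^j$.

Choose a unit square of $F_n$ uniformly at random. Its address consists of $n$
independent uniform digits in $T$. For $k=3,6,\ldots$ with $k\leq n$, consider the
event that its $(k-2)$-cell does not touch the outer boundary of its $k$-cell.
These events are independent and have the same probability. This probability is
positive, as the digit $(0,0)$ followed by $(L-1,L-1)$ shows. On such an event,
the rim of the $k$-cell surrounds the $(k-2)$-cell and is disjoint from it, and
hence from the smaller rims. So for each $j$, all but a fraction $o(1)$ of the
edges of $F_n$ are surrounded by $j$ disjoint rims. Again the right side of
(\ref{jump}) tends to $0$. \qed

\end{document}
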